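\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Si}{\Sigma}
\newcommand{\tSi}{\tilde{\Sigma}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hL}{\hat{L}}
\newcommand{\hP}{\hat{P}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
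\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Orientability of Yang-Mills Strata over Nonorientable Surfaces
for All Compact Connected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Yang-Mills functional stratifies the space of connections on a principal
$G$-bundle over a closed, connected, nonorientable surface. Ho, Liu and Ramras
proved that the normal bundles of the strata are equivariantly orientable for
$G=U(n)$ and $SU(n)$, except possibly over the Klein bottle when $n\geq 4$. We
decide orientability for every compact connected $G$, every such surface and
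every stratum. The normal bundles are equivariantly orientable for all
$G$-bundles and all strata if and only if $[G,G]$ is the quotient of a product
of special unitary groups by a central subgroup of odd order. In that case they
are even $\mathrm{Spin}^c$, and all their odd Stiefel-Whitney classes vanish.
For the remaining groups, a parity condition on roots identifies the
nonorientable normal bundles.
\end{abstract}

\section{Introduction}

Suppose that a manifold $S$ is assembled from the strata $S_\mu$ of a Morse
stratification, and let $d_\mu$ be the codimension of $S_\mu$. Each stratum
contributes to the cohomology of $S$ through the Thom space of its normal
bundle. When these bundles are orientable, the Thom isomorphism gives the Morse
inequalities
$$
\sum_\mu t^{d_\mu}P_t(S_\mu;\mathbb{F})=P_t(S;\mathbb{F})+(1+t)R(t)
$$
over any field $\mathbb{F}$, where $P_t$ is the Poincar\'e series and $R$ has
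nonnegative coefficients. Otherwise one must work in characteristic two, or
twist the coefficients on each stratum by the orientations of its normal bundle.

Atiyah and Bott \cite{AB} applied the equivariant form of this principle to the
Yang-Mills functional over a Riemann surface, with a compact connected structure
group $G$. Their normal bundles are complex, so no question of orientation
arises. Ho and Liu \cite{HL1,HL2} extended the stratification to a principal
$G$-bundle $P$ over a closed, connected, nonorientable surface $\Si$. Here the
space $\cA$ of connections is the fixed locus of an antiholomorphic involution
on the space of connections over the orientable double cover $\tSi$. The normal
bundle $\bN_\mu$ of a stratum $\cA_\mu$ is therefore only a real vector bundle.
It is equivariant for the gauge group $\cG$, and equivariant Morse theory is
governed by the homotopy orbit bundle
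$(\bN_\mu)_{h\cG}=E\cG\times_\cG\bN_\mu$.

Ho, Liu and Ramras \cite[Theorem 1]{HLR} proved that $(\bN_\mu)_{h\cG}$ is
orientable for $G=U(n)$ and $SU(n)$, provided that $n\leq3$ if $\Si$ is the
Klein bottle. They computed the fundamental groups of certain representation
varieties, which for higher rank required $\tSi$ to have genus at least two, and
tested orientability on generators by degenerating $\tSi$. Their theorem
underlies the work on rational Poincar\'e series in \cite{HL3,B1}. We remove the
exception, strengthen the conclusion, and find all the groups for which it
holds.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group, and let $\Si$ be any closed,
connected, nonorientable surface.
\begin{enumerate}
\item[\textup{(i)}] The bundle $(\bN_\mu)_{h\cG}$ is orientable for all $P$ and
all $\mu$ if and only if
\begin{equation}\label{eqn:good}
[G,G]\cong\bigl(SU(m_1)\times\cdots\times SU(m_s)\bigr)/F,
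\quad s\geq 0,\quad F\text{ central of odd order}.
\end{equation}
\item[\textup{(ii)}] The bundle $\bN_\mu$ is orientable for all $P$ and all
$\mu$ if and only if every simple factor of $\fg$ is of type $A$.
\item[\textup{(iii)}] If \eqref{eqn:good} holds, then every odd Stiefel-Whitney
class of $(\bN_\mu)_{h\cG}$ is zero, and every even one is the reduction of an
integral class.
\end{enumerate}
If $\Si\neq\RP^2$ and the condition on $G$ in \textup{(i)} or \textup{(ii)}
fails, then every $P$ has infinitely many strata for which the bundle in
question is nonorientable.
\end{thm}

In particular, for $U(n)$ and $SU(n)$, with no restriction on $n$ or $\Si$, the
pullback of $(\bN_\mu)_{h\cG}$ to any CW complex is $\mathrm{Spin}^c$. It need
not be spin (Remark \ref{rem:spin}).

The first two parts come from a criterion for a single stratum. Fix a maximal
torus and a Weyl chamber, and let $\theta=-w_0$, where $w_0$ is the longest
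element of the Weyl group. The index $\mu$ of a nonempty stratum is a
$\theta$-fixed point of the closed chamber. Let $L_\mu\subset G$ be its
centralizer. Then $\theta$ acts on $\pi_1(L_\mu)$, and the sum $\delta_\mu$ of
the roots that are positive on $\mu$ defines a homomorphism
$\pi_1(L_\mu)\to\bZ$.

\begin{thm}\label{thm:criterion}
Suppose that $\Si\neq\RP^2$ and that $\cA_\mu$ is nonempty.
\begin{enumerate}
\item[\textup{(i)}] $(\bN_\mu)_{h\cG}$ is orientable if and only if $\delta_\mu$
is even on the fixed subgroup $\pi_1(L_\mu)^\theta$.
\item[\textup{(ii)}] $\bN_\mu$ is orientable if and only if
$\delta_\mu(\alpha^\vee)$ is even for every $\theta$-fixed simple root $\alpha$.
\end{enumerate}
When one of these conditions fails, the corresponding bundle is nonorientable
over every component of its base. For $\Si=\RP^2$ both conditions remain
sufficient.
\end{thm}

Proposition \ref{pro:RP} gives the exact criterion over $\RP^2$, and Corollary
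\ref{cor:classical} spells out the answer for $SO(n)$, $Sp(n)$ and $PU(n)$.
Theorem \ref{thm:criterion} is proved for a larger class of bundles, which
includes real and quaternionic vector bundles on curves without real points.

The closest earlier work, apart from \cite{HLR}, is that of Baird
\cite[Proposition 3.1]{B2}, who found nonorientable normal bundles for rank two
bundles on real curves. Orientations of determinant lines of real Cauchy-Riemann
operators were studied by Okonek and Teleman \cite{OT}, Cr\'etois \cite{C1,C2},
and Georgieva and Zinger \cite{GZ}. The sign formula that we use, Proposition
\ref{pro:sign}, is a reformulation of results of Cr\'etois, and we include a
short proof. The reduction to Levi subgroups follows \cite{AB,HLR}. Our argument
differs from \cite{HLR} in computing with the components of the gauge group of
the Levi reduction. These can be described for every $G$ and in every genus, so
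the fundamental groups of representation varieties are not needed.

\section{Preliminaries}

\subsection{Root data}

Let $T\subset G$ be a maximal torus, and let $\Lambda\subset\ft$ be the kernel
of the exponential map. Roots are normalized so that $\exp\xi$ acts on the root
space $\fg_\alpha$ by $e^{2\pi i\alpha(\xi)}$. The coroots then lie in
$\Lambda$. Let $\Delta$ be the set of simple roots.

For $I\subset\Delta$, let $L_I\supset T$ be the connected subgroup with simple
roots $I$, and let $\Lambda_I$ be the lattice spanned by the coroots
$\alpha^\vee$, $\alpha\in I$. Put
$$
M_I=\pi_1(L_I)=\Lambda/\Lambda_I,\qquad
K_I=\ker\bigl(M_I\to\pi_1(G)\bigr)=\Lambda_\Delta/\Lambda_I .
$$
Let $R^I$ be the set of positive roots outside the span of $I$, and put
$$
\fn_I=\bigoplus_{\alpha\in R^I}\fg_{-\alpha},\qquad
\delta_I=\sum_{\alpha\in R^I}\alpha,\qquad
\xi_I=\sum_{\alpha\in R^I}\alpha^\vee .
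$$
The determinant of the action of $L_I$ on $\fn_I$ induces
$-\delta_I:M_I\to\bZ$ on fundamental groups. For a simple root $\alpha$ we have
$\alpha(\xi_\emptyset)=2$, while $\alpha(\xi_I)$ is zero if $\alpha\in I$ and
positive otherwise. For $\mu$ in the closed chamber, let
$I(\mu)=\{\alpha\in\Delta\mid\alpha(\mu)=0\}$. Thus $L_\mu=L_{I(\mu)}$ and
$\delta_\mu=\delta_{I(\mu)}$.

\subsection{The stratification over a Riemann surface}\label{sec:strata}

Let $\tP$ be a principal $G$-bundle over a Riemann surface $\tSi$ of genus $\tg$
and area one, and let $\tA$ be its complex affine space of connections.
Connections are of class $L^2_{k-1}$ and gauge transformations of class $L^2_k$,
for a fixed large $k$. We use the following facts from
\cite[Sections 6, 7, 10, 14]{AB}, \cite{Da} and \cite{Rade}; see also
\cite[Section 3]{HL2}.

A connection $A$ is Yang-Mills when $\Phi_A=-*F_A$ is parallel. The map
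$\Phi_A:\tP\to\fg$ then takes values in the adjoint orbit of a unique $\mu$ in
the closed chamber, called the type of $A$. Let $\tA_\mu$ be the set of
connections whose limit under the Yang-Mills flow has type $\mu$.
\begin{enumerate}
\item[(a)] There are countably many strata $\tA_\mu$. They are locally closed
complex submanifolds, invariant under the complex gauge group, and they
partition $\tA$. The flow is a gauge-equivariant deformation retraction of
$\tA_\mu$ onto the set of Yang-Mills connections of type $\mu$.
\item[(b)] The only possible central type is the projection to the center of
$\fg$ of the degree of $\tP$, an element of
$\pi_1(G)=\Lambda/\Lambda_\Delta$. Its stratum $\tA_{ss}$ is open.
\item[(c)] If $A$ is Yang-Mills of type $\mu$, then $Q=\Phi_A^{-1}(\mu)$ is an
$L_\mu$-bundle preserved by $A$. The holomorphic bundle
$V=Q\times_{L_\mu}\fn_{I(\mu)}$ is a sum of semistable bundles of negative
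slope, so $H^0(\tSi,V)=0$. The normal space to $\tA_\mu$ at $A$ is
$H^1(\tSi,V)$.
\end{enumerate}

\section{The Involution}

From now on $\pi:\tSi\to\Si$ is the orientable double cover, with a metric
pulled back from $\Si$, and $\tau$ is its deck transformation.

\subsection{Real bundles}

A \emph{Real bundle} is a complex vector bundle $V\to\tSi$ with an antilinear
involution covering $\tau$, which we also denote by $\tau$. Its degree is even,
since the zeros of a generic invariant section of $\det V$ come in pairs of
equal sign.

A Cauchy-Riemann operator on $V$ is Real if it commutes with $\tau$. It then
restricts to a Fredholm operator $\Omega^0(V)^\tau\to\Omega^{0,1}(V)^\tau$ with
kernel $H^0(\tSi,V)^\tau$ and cokernel $H^1(\tSi,V)^\tau$. The Real operators
form an affine space, so their determinant line bundle
\cite[Appendix A.2]{MS} has exactly two orientations. For an automorphism $u$ of
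$V$ commuting with $\tau$, put $\sgn(u)=1$ if $u$ preserves these orientations,
and $\sgn(u)=-1$ if it exchanges them. This is a locally constant homomorphism,
and $\sgn(u\oplus u')=\sgn(u)\sgn(u')$.

\subsection{Twisted bundles}

The Levi reduction of a non-flat Yang-Mills connection on $\Si$ has a
disconnected structure group. We allow for this from the start. Let $\hG$ be a
compact Lie group with two components and identity component $G$, and let
$\epsilon:\hG\to\{\pm1\}$ be the homomorphism with kernel $G$. Give $\fg$ a
$\hG$-invariant inner product.

\begin{df}
A \emph{twisted bundle} is a principal $\hG$-bundle $\hP\to\Si$ together with an
isomorphism of double covers $\hP/G\cong\tSi$. Its space of connections is
denoted by $\cA$. Its gauge group $\cG=\cG(\hP)$ is the group of sections of
$\hP\times_{\hG}G$, and $\cG^\circ$ is the identity component of $\cG$.
\end{df}

An ordinary $G$-bundle $P\to\Si$ gives the twisted bundle $\pi^*P$, with
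$\hG=G\times\bZ/2$, which has the same connections and gauge group as $P$. For
the related notion of pseudo-real bundle, see \cite{BGH}.

Choose $c_0\in\hG\setminus G$ that normalizes $T$ and sends the positive chamber
to its negative. Then $c_0^2\in T$, so $\theta=-\Ad(c_0)|_\ft$ is an involution
preserving $\Lambda$ and $\Delta$. For ordinary bundles, $\theta=-w_0$. If
$\theta I=I$, then $\hL_I=L_I\cup c_0L_I$ is a group, $\delta_I$ and $\xi_I$ are
$\theta$-invariant, and $\Ad(c_0)\fn_I=\bar\fn_I$.

Write $\tP$ for $\hP$ regarded as a $G$-bundle over $\tSi$. As in \cite{HL1},
the action of $c_0$ induces an antiholomorphic isometric involution $\tau$ of
$\tA$ with fixed locus $\cA$. It preserves the Yang-Mills functional, and so
commutes with the flow. Hence $\cA_\mu=\cA\cap\tA_\mu$ is a submanifold whose
normal bundle $\bN_\mu$ is the fixed part of that of $\tA_\mu$. The flow is a
$\cG$-equivariant deformation retraction of $\cA_\mu$ onto the set $\cY_\mu$ of
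Yang-Mills connections of type $\mu$ in $\cA$.

Let $A\in\cY_\mu$ and $I=I(\mu)$. Since the deck transformation reverses
orientation,
$$
\Phi_A(pg)=\epsilon(g)\Ad(g)^{-1}\Phi_A(p),\qquad p\in\hP,\ g\in\hG .
$$
Taking $g=c_0^{-1}$ shows that $\theta\mu=\mu$. It follows that
$Q=\Phi_A^{-1}(\mu)$ is a twisted bundle with group $\hL_I$. The bundle
$V=Q\times_{L_I}\fn_I$ has the Real structure
$[q,v]\mapsto[qc_0^{-1},\overline{\Ad(c_0)v}]$, and
\begin{equation}\label{eqn:normal}
(\bN_\mu)_A=H^1(\tSi,V)^\tau,\qquad
d_\mu:=\rank\bN_\mu=-\deg V+(\tg-1)\rank V .
\end{equation}

\subsection{The semistable stratum}

The next lemma uses a transversality argument of the kind found in
\cite[Section 4]{Ra} and \cite[Section 5]{HLR}. The evenness of $\deg V$ allows
it to include the Klein bottle.

\begin{lm}\label{lm:connected}
If $\Si\neq\RP^2$, then the set of Yang-Mills connections of central type on any
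twisted bundle is nonempty and path connected.
\end{lm}

\begin{proof}
By the retraction, it suffices to prove this for $\cA_{ss}=\cA\cap\tA_{ss}$. If
$\nu$ is not central and $\cA_\nu\neq\emptyset$, then the corresponding bundle
$V$ has negative even degree. Since $\tg\geq1$, \eqref{eqn:normal} gives
$d_\nu\geq2$.

Let $A_0,A_1\in\cA$. The segment joining them is compact, and the operators
$\dbar_A$ on $\ad\tP\otimes\bC$ are Fredholm. So the segment lies in a finite
dimensional, $\tau$-stable, complex affine subspace $W\subset\tA$ whose tangent
space maps onto the cokernel of $\dbar_A$ for every $A$ in the segment. This
remains true on a $\tau$-stable convex open neighborhood $U$ of the segment in
$W$. The image of $\dbar_A$ is tangent to the complex gauge orbit of $A$, so $U$
is transverse to all strata. Therefore $U\cap\tA_\nu$ is a complex submanifold
of codimension $d_\nu$, and $U^\tau\cap\cA_\nu$ has real codimension $d_\nu$ in
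$U^\tau$.

Thus $U^\tau\cap\cA_{ss}$ is the complement, in a convex open set, of countably
many submanifolds of codimension at least two. It is nonempty and path
connected, and the lemma follows.
\end{proof}

\begin{lm}\label{lm:exist}
Let $\Si\neq\RP^2$, and let $I\subsetneq\Delta$ be $\theta$-stable. Every
twisted bundle has infinitely many nonempty strata $\cA_\mu$ with $I(\mu)=I$.
\end{lm}

\begin{proof}
The bundle $\hP/\hL_I\to\Si$ has simply connected fiber $G/L_I$, so it has a
section. This gives a twisted bundle $Q\subset\hP$ with group $\hL_I$. Alter the
section over a small disc by an element $x\in\pi_2(G/L_I)\cong K_I$. One of the
two discs above it in $\tSi$ adds $x$ to the degree of $Q\to\tSi$. On the other
disc the orientation is reversed and the class is conjugated by $c_0$, so that
disc adds $\theta x$.

Take $x=N\xi_I$. The central type of the new reduction is $\mu=\mu_0+2N\xi_I$,
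with $\mu_0$ a fixed element of the center of $\fl_I$. For all large $N$, this
$\mu$ lies in the closed chamber and $I(\mu)=I$. By Lemma \ref{lm:connected},
the reduction has a connection with $\Phi_A=\mu$. It induces a point of
$\cY_\mu$.
\end{proof}

\section{Reduction}\label{sec:reduction}

In this section we reduce Theorem \ref{thm:criterion}, for all twisted bundles,
to the computation of a character. Fix $\mu$ with $\cA_\mu\neq\emptyset$, put
$I=I(\mu)$, and omit the subscript $I$ from $L,\hL,\fl,\fn,M,K$ and $\delta$.

\subsection{Reduction to the Levi gauge group}

Since $E\cG$ is connected, an orientation of $(\bN_\mu)_{h\cG}$ is the same as a
$\cG$-invariant orientation of $\bN_\mu$. The retraction onto $\cY_\mu$ lifts
uniquely, hence equivariantly, to the orientation double cover of $\bN_\mu$. So
orientations, invariant or not, may be studied over $\cY_\mu$.

The assignment $A\mapsto\Phi_A^{-1}(\mu)$ is an equivariant map from $\cY_\mu$
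to the space of $L^2_k$ sections of $\hP/\hL$. It is continuous because the
equation $d_A\Phi_A=0$ gives $\Phi_A$ one more derivative than $A$. Nearby
sections differ by a gauge transformation close to the identity, which can be
chosen continuously. So the $\cG$-orbits of sections are open, and the orbit
maps have local sections. Choose a smooth reduction $Q$ in each orbit that
occurs. Then
\begin{equation}\label{eqn:pieces}
\cY_\mu\cong\coprod_Q\ \cG\times_{\cG(Q)}\cY(Q),
\end{equation}
where $\cY(Q)$ is the set of Yang-Mills connections of central type on $Q$.

The group $\cG(Q)$ acts on the Real bundle $V=Q\times_L\fn$. Define
$$
\chi_Q:\cG(Q)\to\{\pm1\},\qquad\chi_Q(u)=\sgn\bigl(\Ad(u)|_V\bigr).
$$

\begin{lm}\label{lm:reduce}
Over the piece of \eqref{eqn:pieces} indexed by $Q$, the bundle $\bN_\mu$ has an
invariant orientation if $\chi_Q$ is trivial. It has an orientation if $\chi_Q$
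is trivial on $\cG(Q)\cap\cG^\circ$. If $\cY(Q)$ is connected, both converses
hold.
\end{lm}

\begin{proof}
Over $\cY(Q)$ we have $H^0(\tSi,V)=0$. By \eqref{eqn:normal}, an orientation of
the determinant line bundle gives orientations $o_A$ of $(\bN_\mu)_A$, depending
continuously on $A\in\cY(Q)$, with $u_*o_A=\chi_Q(u)o_{uA}$.

Write an orientation at the point $[g,A]$ as $\varphi(g,A)\,g_*o_A$.
Orientations over the piece then correspond to locally constant functions
$\varphi:\cG\times\cY(Q)\to\{\pm1\}$ with
$$
\varphi(gu,A)=\chi_Q(u)\,\varphi(g,uA),\qquad u\in\cG(Q).
$$
The invariant ones correspond to functions independent of $g$. If $\chi_Q$ is
trivial, take $\varphi=1$. If $\chi_Q$ is trivial on $\cG(Q)\cap\cG^\circ$, it
factors through the image of $\cG(Q)$ in $\pi_0(\cG)$, and a choice of coset
representatives for this image extends it to a suitable function $\varphi$ on
$\pi_0(\cG)$. If $\cY(Q)$ is connected, every $\varphi$ is a function on
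$\pi_0(\cG)$, and the displayed relation gives the converses.
\end{proof}

\subsection{Reduction to the fundamental group of the Levi subgroup}

For an abelian group $B$ with an involution $\theta$, put
$$
\mathsf{H}(B)=B^\theta/(1+\theta)B .
$$
Since $\delta$ is $\theta$-invariant, it induces a map
$\mathsf{H}(M)\to\bZ/2$. Sections \ref{sec:components} and \ref{sec:signs} prove
the following.

\begin{thm}\label{thm:character}
There is a surjective homomorphism $\kappa:\cG(Q)\to\mathsf{H}(M)$ that maps
$\cG(Q)\cap\cG^\circ$ onto the image of $K^\theta$, and such that
$\chi_Q(u)=(-1)^{\delta(\kappa(u))}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Theorem \ref{thm:character}, $\chi_Q$ is trivial exactly when $\delta$ is
even on $M^\theta$. It is trivial on $\cG(Q)\cap\cG^\circ$ exactly when $\delta$
is even on $K^\theta$. The group $K$ has the basis
$\{\alpha^\vee\mid\alpha\in\Delta\setminus I\}$, which is permuted by $\theta$.
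So $K^\theta$ is generated by $(1+\theta)K$ and the fixed basis elements. Also
$\delta(\alpha^\vee)=0$ for $\alpha\in I$. Hence $\delta$ is even on $K^\theta$
exactly when the condition in (ii) holds.

Neither condition depends on $Q$. Lemma \ref{lm:reduce} gives sufficiency for
every $\Si$. For $\Si\neq\RP^2$ it gives necessity over each piece, since
$\cY(Q)$ is connected by Lemma \ref{lm:connected}. In that case $\cG$ permutes
the components of each piece transitively, which proves the statement about
components.
\end{proof}

\section{Components of Gauge Groups}\label{sec:components}

Let $\cH\to\Si$ be a bundle of connected Lie groups, and let $\Gamma(\cH)$ be
its group of sections.

\begin{lm}\label{lm:pizero}
The obstruction to lifting a section to the bundle of universal covers is an
isomorphism $\pi_0\Gamma(\cH)\cong H^1(\Si;\pi_1\cH)$, natural in $\cH$.
\end{lm}

\begin{proof}
The obstruction is the connecting map of a central extension of sheaves of
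groups, so it is a natural homomorphism. A cellular $1$-cocycle defines a
section over the $1$-skeleton equal to the identity at the vertices, and the
cocycle condition says that it extends over the $2$-cells. This proves
surjectivity. A Lie group has $\pi_2=0$, so its universal cover is
$2$-connected. Hence a section that lifts is homotopic to the identity section.
\end{proof}

Write $B_\theta$ for the local system on $\Si$ with fiber $B$ on which
orientation-reversing loops act by $\theta$ and all other loops act trivially.
It is pulled back under the map $\Si\to\RP^\infty$ classifying $\tSi$. If
$\pi_1\cH=B_{-\theta}$, then Lemma \ref{lm:pizero} and Poincar\'e duality give a
natural homomorphism
\begin{equation}\label{eqn:kappa}
\kappa:\ \pi_0\Gamma(\cH)\cong H^1(\Si;B_{-\theta})\cong H_1(\Si;B_\theta)
\longrightarrow H_1(\RP^\infty;B_\theta)=\mathsf{H}(B).
\end{equation}
The last arrow is onto for every $B$, because $\Si\to\RP^\infty$ is onto on
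fundamental groups.

Since $c_0$ acts on $\Lambda$ by $-\theta$, this construction applies to
$\cG(Q)$ with $B=M$, and to $\cG$ with $B=\pi_1(G)$.

\begin{lm}\label{lm:image}
The map $\kappa:\cG(Q)\to\mathsf{H}(M)$ is onto, and it maps
$\cG(Q)\cap\cG^\circ$ onto the image of $K^\theta$.
\end{lm}

\begin{proof}
Surjectivity was just noted. The components of $\cG(Q)$ contained in $\cG^\circ$
form the kernel of $H_1(\Si;M_\theta)\to H_1(\Si;\pi_1(G)_\theta)$. By the exact
sequence $0\to K\to M\to\pi_1(G)\to0$, this kernel is the image of
$H_1(\Si;K_\theta)$. The latter group maps onto $\mathsf{H}(K)$.
\end{proof}

The construction also applies to the group of \emph{Real functions}, meaning
maps $f:\tSi\to\bC^*$ with $f\circ\tau=\bar f$. Here $B=\bZ$ and $\theta=1$, so
$\kappa(f)\in\bZ/2$.

\begin{lm}\label{lm:norm}
A Real function $f$ with $\kappa(f)=0$ is homotopic, through Real functions, to
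$h\cdot\overline{h\circ\tau}$ for some $h:\tSi\to\bC^*$.
\end{lm}

\begin{proof}
The pairs $(h,\overline{h\circ\tau})$ are the sections of a bundle of groups
over $\Si$ with fiber $(\bC^*)^2$ and monodromy $(a,b)\mapsto(\bar b,\bar a)$.
For this bundle $B=\bZ^2$, and $\theta$ exchanges the coordinates.
Multiplication of the two entries induces the sum $\bZ^2\to\bZ$. On components
it is therefore the map
$$
H_1(\Si;\bZ^2_\theta)=H_1(\tSi;\bZ)\xrightarrow{\ \pi_*\ }H_1(\Si;\bZ).
$$
The image of $\pi_*$ is the kernel of $w_1(\Si):H_1(\Si;\bZ)\to\bZ/2$, and
$w_1(\Si)$ is the last arrow of \eqref{eqn:kappa} in this case.
\end{proof}

\section{Signs of Real Automorphisms}\label{sec:signs}

The following formula restates \cite[Lemma 4.1]{C1} and
\cite[Proposition 1.8]{C2} for a curve without real points; compare also
\cite{GZ}. Elementary transformations, which appear in Step 3, are used in
\cite{C2} as well.

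\begin{pro}\label{pro:sign}
For every automorphism $u$ of a Real bundle $V$, we have
$\sgn(u)=(-1)^{\kappa(\det u)}$.
\end{pro}

\begin{proof}
For a Real function $f$, let $s(f)$ be its sign as an automorphism of the
trivial Real line bundle $\tSi\times\bC$.

\emph{Step 1: $\sgn(u)=s(\det u)$.} The automorphism $u\oplus(\det u)^{-1}$ of
$V\oplus\bC$ is a section of a bundle of groups over $\Si$ with fiber
$SL(\rank V+1,\bC)$. By Lemma \ref{lm:pizero} it is homotopic to the identity,
so its sign is $1$.

\emph{Step 2: $s(f)=1$ if $\kappa(f)=0$.} Give $\tSi\times\bC^2$ the Real
structure $(x,a,b)\mapsto(\tau x,\bar b,\bar a)$. For a diagonal Real operator,
projection to the first summand identifies the kernel and cokernel on invariant
sections with complex vector spaces. This orients the determinant line over the
space of diagonal operators. The automorphism $\diag(h,\overline{h\circ\tau})$
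preserves that space and acts complex linearly on the kernels and cokernels, so
its sign is $1$. By Step 1, $s(h\cdot\overline{h\circ\tau})=1$. Now apply Lemma
\ref{lm:norm}.

\emph{Step 3: $s$ is not trivial.} Let $\cL=\cO(m(x_0+\tau x_0))$ with
$x_0\in\tSi$ and $m>\tg$. The bundles $\cL_y=\cL(-\pi^{-1}(y))$, $y\in\Si$, form
a smooth family of Real holomorphic line bundles. They have degree greater than
$2\tg-2$, so $H^1(\tSi,\cL_y)=0$. We obtain an exact sequence of real vector
bundles over $\Si$, with fibers
$$
0\to H^0(\tSi,\cL_y)^\tau\to H^0(\tSi,\cL)^\tau\to
\Bigl(\bigoplus_{\pi(x)=y}\cL|_x\Bigr)^\tau\to0 .
$$
The middle bundle is trivial. The last is the plane bundle $\cL/\tau$. Since
$\tau$ is antilinear on the complex line bundle $\cL$, this plane bundle is
nonorientable along any orientation-reversing loop $y(t)$, $0\leq t\leq1$. Hence
so is the first bundle.

Trivialize the family $\cL_{y(t)}$ over $[0,1]$ as a family of smooth Real
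bundles. This gives a path of surjective Real operators on one Real line bundle,
whose endpoints are identified by an automorphism $u$. The resulting bundle of
kernels over the circle is nonorientable, so $\sgn(u)=-1$. By Step 1, $s$ is not
trivial.

By Steps 2 and 3, $s$ is a nontrivial character that factors through $\kappa$.
Thus $s=(-1)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:character}]
By Lemma \ref{lm:image}, only the formula for $\chi_Q$ remains. The map
$u\mapsto\det(\Ad(u)|_V)$, from $\cG(Q)$ to the Real functions, comes from a
homomorphism of bundles of groups that induces $-\delta:M\to\bZ$ on fundamental
groups. By the naturality of \eqref{eqn:kappa},
$$
\kappa\bigl(\det(\Ad(u)|_V)\bigr)=\delta(\kappa(u))\in\bZ/2 .
$$
The formula now follows from Proposition \ref{pro:sign}.
\end{proof}

\section{The Projective Plane}

We return to ordinary $G$-bundles, and take $\Si=\RP^2$. By
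\cite[Section 4]{HL1}, isomorphism classes of $G$-bundles with a Yang-Mills
connection correspond to conjugacy classes of pairs $(\mu,c)\in\fg\times G$ with
\begin{equation}\label{eqn:pair}
\Ad(c)\mu=-\mu,\qquad c^2=\exp(\mu/2).
\end{equation}
Here $\mu$ is the value of $\Phi_A$ at a base point, and $c$ is the holonomy
along a projective line. Take $\mu$ in the closed chamber, and use the notation
of Section \ref{sec:reduction}. The stabilizer of the connection is the
centralizer $L^c$ of $c$ in $L$. Let $S_c\subset M$ be the set of classes of the
loops $t\mapsto\exp(t\lambda)$, $0\leq t\leq 1$, where
$$
\lambda\in\fl,\qquad\exp\lambda=1,\qquad\Ad(c)\lambda=-\lambda .
$$

\begin{pro}\label{pro:RP}
Over $\RP^2$, the bundle $(\bN_\mu)_{h\cG}$ is orientable if and only if
$\delta$ is even on $S_c$ for every pair $(\mu,c)$ that occurs on $P$. The same
holds for $\bN_\mu$, with $S_c\cap K$ in place of $S_c$.
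\end{pro}

\begin{proof}
Conjugating the second equation of \eqref{eqn:pair} by $c$ gives $c^4=1$. In the
compact group $\{g\in G\mid\Ad(g)\mu=\pm\mu\}$, the elements with $c^4=1$ form
finitely many $L$-conjugacy classes. So $\cY_\mu$ is a finite union of gauge
orbits. These are closed, hence also open. Over the orbit $\cG/L^c$, there is an
invariant orientation exactly when $\chi_Q$ is trivial on $L^c$. There is an
orientation exactly when $\chi_Q$ is trivial on $L^c\cap\cG^\circ$.

Since $c^2$ is central in $L$, conjugation by $c$ is an involution of $L$. Let
$\fp\subset\fl$ be its $(-1)$-eigenspace. By the Cartan decomposition
$L=\exp(\fp)\,(L^c)^\circ$, each component of $L^c$ contains an element
$h=\exp(\lambda/2)$ with $\lambda\in\fp$. An element of this form lies in $L^c$
exactly when $\exp\lambda=1$. It then acts on $V$ with constant determinant
$(-1)^{\delta(\lambda)}$. On the sphere the constant function $-1$ has sign
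$-1$, because $H^0(\cO)^\tau=\bR$ and $H^1(\cO)=0$. By Proposition
\ref{pro:sign}, $\chi_Q(h)=(-1)^{\delta(\lambda)}$.

Finally, by Lemma \ref{lm:pizero}, the parallel gauge transformation $h$ lies in
$\cG^\circ$ exactly when conjugation by $c$ fixes its lifts to the universal
cover of $G$. This says that $\exp\lambda=1$ in the universal cover, that is,
that the class of $\lambda$ lies in $K$.
\end{proof}

\section{Classification}

\subsection{The groups}

Here $\theta=-w_0$. We say that $G$ is of type $A$ if all the simple factors of
$\fg$ are.

\begin{lm}\label{lm:good}
Let $I$ be $\theta$-stable. If $G$ is of type $A$, then $\delta_I$ is even on
$K_I^\theta$. If $G$ satisfies \eqref{eqn:good}, then moreover
$M_I^\theta=K_I^\theta$.
\end{lm}

\begin{proof}
Let $\alpha$ be a $\theta$-fixed simple root. In the sum
$\delta_I(\alpha^\vee)=\sum_{\beta\in R^I}\beta(\alpha^\vee)$, the roots $\beta$
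and $\theta\beta$ contribute equally. So only the fixed roots matter modulo $2$.
The fixed roots of $SU(m)$ are the $e_i-e_{m+1-i}$, and any two of them are
orthogonal or proportional. Hence $\delta_I(\alpha^\vee)$ is even, which proves
the first claim.

The Weyl group acts trivially on $\pi_1(G)$, so $\theta$ acts there by $-1$. The
image of $M_I^\theta$ in $\pi_1(G)$ is therefore killed by $2$. Under
\eqref{eqn:good}, the torsion subgroup $\pi_1([G,G])\cong F$ of $\pi_1(G)$ has
odd order, so this image is zero.
\end{proof}

\begin{lm}\label{lm:bad}
Suppose that \eqref{eqn:good} fails. Then there are a $\theta$-fixed simple root
$\alpha$ and an element $\lambda\in\Lambda^\theta$ with $\alpha(\lambda)=1$. If
$G$ is not of type $A$, one can take $\lambda\in\Lambda_\Delta$.
\end{lm}

\begin{proof}
The involution $\theta$ is trivial on every connected Dynkin diagram other than
$A_m$, $D_m$ with $m\geq5$ odd, and $E_6$. On such a $D_m$ it fixes a chain of
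$m-2$ nodes, and on $E_6$ it fixes two adjacent nodes. So a simple factor not of
type $A$ has adjacent fixed simple roots $\alpha,\beta$. Label them so that
$\alpha(\beta^\vee)=-1$, and take $\lambda=-\beta^\vee$.

Now let $G$ be of type $A$. Then $\pi_1([G,G])\subset\prod_j\bZ/m_j$ contains an
element of order two. It is represented by the sum $\lambda$ of the middle
fundamental coweights of a nonempty set of factors with $m_j$ even. This
$\lambda$ lies in $\Lambda$ and is fixed by $\theta$. Let $\alpha$ be the middle
simple root of one of those factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for part \textup{(iii)}]
The conditions in (i) and (ii) are sufficient by Lemma \ref{lm:good} and Theorem
\ref{thm:criterion}.

For necessity, take $\alpha$ and $\lambda$ from Lemma \ref{lm:bad}, with
$\lambda\in\Lambda_\Delta$ in case (ii). Since
$$
\delta_\emptyset(\lambda)-\delta_{\{\alpha\}}(\lambda)=\alpha(\lambda)=1,
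$$
we can choose $I\in\{\emptyset,\{\alpha\}\}$ with $\delta_I(\lambda)$ odd. Then
$I\neq\Delta$, because $\delta_\Delta=0$. The class of $\lambda$ lies in
$M_I^\theta$, and in case (ii) it lies in $K_I^\theta$. If $\Si\neq\RP^2$, Lemma
\ref{lm:exist} and Theorem \ref{thm:criterion} give infinitely many
nonorientable bundles for each $P$.

Let $\Si=\RP^2$. Let $\phi:SU(2)\to G$ be a principal homomorphism, which sends
the coroot of $SU(2)$ to $\xi_\emptyset$, and put
$c=\phi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
$\Ad(c)\xi_\emptyset=-\xi_\emptyset$ and $c^2=\exp(\xi_\emptyset/2)$. As
$\xi_\emptyset$ lies in the open chamber, $c$ normalizes $T$ and represents
$w_0$. Put
$$
\mu=\xi_\emptyset\ \text{ if }I=\emptyset,\qquad
\mu=\xi_\emptyset-2\lambda+2N\xi_I\ \text{ if }I=\{\alpha\},
$$
with $N$ a large integer. Then $\mu$ lies in the closed chamber, $I(\mu)=I$,
$\theta\mu=\mu$, and $\mu\equiv\xi_\emptyset$ modulo $2\Lambda$. So $(\mu,c)$
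satisfies \eqref{eqn:pair}, and defines a Yang-Mills connection on some $P$. The
class of $\lambda$ lies in $S_c$, and Proposition \ref{pro:RP} gives
nonorientability.
\end{proof}

\subsection{Stiefel-Whitney classes}

We need one more result of Atiyah and Bott \cite[Sections 2, 7, 9]{AB}. Let
$D\to\tSi$ be a Hermitian vector bundle, $\cG(D)$ its unitary gauge group, and
$\cY(D)$ its set of central Yang-Mills connections. Then the equivariant
integral cohomology of the semistable stratum is torsion free. By the retraction
in Section \ref{sec:strata}, so is $H^*(\cY(D)_{h\cG(D)};\bZ)$. In particular,
every mod $2$ class on $\cY(D)_{h\cG(D)}$ has an integral lift.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
Write $w_j$ for the classes of $(\bN_\mu)_{h\cG}$. It suffices to show that each
$w_j$ has an integral lift. For then $Sq^1w_{2j}=0$, and since $w_1=0$ by (i),
the Wu formula gives $w_{2j+1}=Sq^1w_{2j}+w_1w_{2j}=0$.

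\emph{Case 1: $F$ is trivial.} By \eqref{eqn:pieces} we may work over
$\cY(Q)_{h\cG(Q)}$. We use the splitting of the normal bundle from
\cite[Section 4.2]{HLR}. Let $Z$ be the identity component of the center of $G$.
The finite group $Z\cap[G,G]$ acts by a scalar character in the standard
representation of each factor $SU(m_j)$. This character extends to $Z$, so the
representation extends to $G$.

Let $E\to\Si$ be one of the associated Hermitian bundles. The eigenspaces of
$\mu$ give a splitting $\pi^*E=\bigoplus_aD_a$, where $D_a$ has slope $a$ and
$\tau^*D_a=D_{-a}$. A connection in $\cY(Q)$ induces a central Yang-Mills
connection on each $D_a$. The bundle $V$ is the sum, over all factors, of the
bundles $\Hom(D_a,D_b)$ with $a>b$. Its Real structure sends $\psi$ to minus the
adjoint of $\tau^*\psi$, and so takes $\Hom(D_a,D_b)$ to $\Hom(D_{-b},D_{-a})$.

The summands with $b\neq-a$ are exchanged in pairs, and each pair contributes an
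equivariant complex vector bundle to $\bN_\mu$. A summand with $b=-a$
contributes the bundle with fiber $H^1(\tSi,\Hom(D_a,\tau^*D_a))^\tau$. This
depends only on the connection on $D_a$, so its homotopy orbit bundle is pulled
back from $\cY(D_a)_{h\cG(D_a)}$. In both cases the total Stiefel-Whitney class
has an integral lift. The Whitney formula finishes this case.

\emph{Case 2: $F$ has odd order.} Write $\pi_1(G)\cong\bZ^r\oplus F$, and let
$G'\to G$ be the cover corresponding to $\bZ^r$. It has kernel $F$, and Case 1
applies to $G'$. Since $H^2(\Si;F)=F/2F=0$, the bundle $P$ lifts to a
$G'$-bundle, with the same connections, strata and normal bundles. The map of
gauge groups $\cG'\to\cG$ has kernel $F$, and its image is the kernel of a
homomorphism $\cG\to H^1(\Si;F)$.

Thus, up to weak equivalence, $(\cA_\mu)_{h\cG'}\to(\cA_\mu)_{h\cG}$ is a
fibration with fiber $BF$ followed by a covering of odd degree. By the Serre
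spectral sequence and the transfer, the kernel of the induced map on integral
cohomology has no $2$-torsion. The integral Bockstein of $w_j$ is killed by $2$,
and it lies in this kernel by Case 1. So it vanishes.
\end{proof}

\begin{rem}\label{rem:spin}
The class $w_2$ can be nonzero. Over $\RP^2$, take $G=U(3)$,
$\mu=2\pi i\diag(2,0,-2)$, and let $c$ be the antidiagonal permutation matrix.
The stabilizer is the torus $\{\diag(a,b,a)\}$, and the normal space is
$H^1(\cO(-2))\oplus H^1(\cO(-4))^\tau=\bC\oplus\bR^3$. The torus acts by $b/a$
on $\bC$ and trivially on $\bR^3$, so $w_2\neq0$ on its classifying space.
\end{rem}

\subsection{The classical groups}

Let $n_1,\ldots,n_r$ be the multiplicities of the distinct positive eigenvalues
of $\mu/2\pi i$ in the standard representation of $\fg$.

\begin{cor}\label{cor:classical}
Let $\Si\neq\RP^2$ and $\cA_\mu\neq\emptyset$. Then $(\bN_\mu)_{h\cG}$ is
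orientable if and only if
\begin{enumerate}
\item[\textup{(i)}] every $n_j$ is odd, when $G=Sp(n)$;
\item[\textup{(ii)}] every $n_j+n$ is odd, when $G=SO(n)$;
\item[\textup{(iii)}] $n$ is odd or $n_1+\cdots+n_r$ is even, when $G=PU(n)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) and (ii), $L_\mu$ is the product of the groups $U(n_j)$ and a symplectic
or special orthogonal group. The homomorphism $\delta_\mu$ vanishes on the
fundamental group of the last factor. The generator of $\pi_1(U(n_j))$ is fixed
by $\theta$. Modulo $2$, the value of $\delta_\mu$ on it is $n_j+1$ for $Sp(n)$,
and $n_j-1+n$ for $SO(n)$. Now apply Theorem \ref{thm:criterion}.

In (iii), odd $n$ is covered by Theorem \ref{thm:main}. For even $n$, the group
$M^\theta$ is generated by $K^\theta$ and the middle fundamental coweight
$\lambda$. By Lemma \ref{lm:good}, only $\delta_\mu(\lambda)$ matters. There are
$n_1+\cdots+n_r$ roots that are fixed by $\theta$ and positive on $\mu$, and
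each takes the value $1$ on $\lambda$. The other roots contribute in equal
pairs.
\end{proof}

\begin{rem}
Real and quaternionic vector bundles of rank $n$ on $(\tSi,\tau)$, studied in
\cite{LS,B2}, are twisted bundles. Here $G=U(n)$, the element $c_0$ acts by
complex conjugation, and $c_0^2=\pm1$. Thus $\theta=1$. Consider a nonempty
stratum whose Harder-Narasimhan quotients have ranks $r_1,\ldots,r_\ell$. The
value of $\delta_\mu$ on the generator of $\pi_1(U(r_j))$ is $n-r_j$ modulo $2$.
So for $\tg\geq1$, the normal bundle is equivariantly orientable if and only if
$r_j\equiv n\pmod 2$ for all $j$. For $n=2$ this never happens on an unstable
stratum. That agrees with \cite[Proposition 3.1]{B2} when $\tg$ is even, and
supplies the case of odd genus without real points, which is not covered there.
\end{rem}

\begin{thebibliography}{HLR}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott,
\emph{The Yang-Mills equations over Riemann surfaces},
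Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[B1]{B1} T. Baird,
\emph{Antiperfection of Yang-Mills Morse theory over a nonorientable surface},
arXiv:0902.4581.

\bibitem[B2]{B2} T. Baird,
\emph{Cohomology of the moduli space of rank two, odd degree vector bundles over
a real curve}, SIGMA \textbf{12} (2016), 072.

\bibitem[BGH]{BGH} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise,
\emph{Pseudo-real principal $G$-bundles over a real curve}, arXiv:1502.00563.

\bibitem[C1]{C1} R. Cr\'etois,
\emph{Automorphismes r\'eels d'un fibr\'e et op\'erateurs de Cauchy-Riemann},
arXiv:1110.6899.

\bibitem[C2]{C2} R. Cr\'etois,
\emph{D\'eterminant des op\'erateurs de Cauchy-Riemann r\'eels et application
\`a l'orientabilit\'e d'espaces de modules de courbes r\'eelles},
arXiv:1207.4771. Results of \cite{C1,C2} are numbered as cited in the English
summary, arXiv:1309.3110.

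\bibitem[Da]{Da} G. D. Daskalopoulos,
\emph{The topology of the space of stable bundles on a compact Riemann surface},
J. Differential Geom. \textbf{36} (1992), 699--746.

\bibitem[GZ]{GZ} P. Georgieva and A. Zinger,
\emph{The moduli space of maps with crosscaps: Fredholm theory and
orientability}, arXiv:1301.1074.

\bibitem[HL1]{HL1} N.-K. Ho and C.-C. M. Liu,
\emph{Yang-Mills connections on nonorientable surfaces}, arXiv:math/0605587.

\bibitem[HL2]{HL2} N.-K. Ho and C.-C. M. Liu,
\emph{Yang-Mills connections on orientable and nonorientable surfaces},
arXiv:0707.0258.

\bibitem[HL3]{HL3} N.-K. Ho and C.-C. M. Liu,
\emph{Anti-perfect Morse stratification}, arXiv:0808.3974.

\bibitem[HLR]{HLR} N.-K. Ho, C.-C. M. Liu and D. Ramras,
\emph{Orientability in Yang-Mills theory over nonorientable surfaces},
arXiv:0810.4882.

\bibitem[LS]{LS} C.-C. M. Liu and F. Schaffhauser,
\emph{The Yang-Mills equations over Klein surfaces}, arXiv:1109.5164.

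\bibitem[MS]{MS} D. McDuff and D. Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology},
Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2004.

\bibitem[OT]{OT} C. Okonek and A. Teleman,
\emph{Abelian Yang-Mills theory on Real tori and theta divisors of Klein
surfaces}, arXiv:1011.1240.

\bibitem[R\aa]{Rade} J. R\aa de,
\emph{On the Yang-Mills heat equation in two and three dimensions},
J. Reine Angew. Math. \textbf{431} (1992), 123--163.

\bibitem[Ra]{Ra} D. Ramras,
\emph{Yang-Mills theory over surfaces and the Atiyah-Segal theorem},
arXiv:0710.0681.

\end{thebibliography}

\end{document}
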